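\documentclass[11pt,letterpaper]{amsart}

\usepackage{microtype,mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uu}{\mathcal U}
\newcommand{\mm}{\mathfrak m}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\title[Approximation on the Fermat quartic]
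{Skorobogatov's conjecture for the Fermat quartic in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the rational points of the Fermat quartic surface over
$\Ff_q(t)$ are dense in its Brauer--Manin set whenever $q$ is a power
of $9$. This establishes the function field form of Skorobogatov's
conjecture for a K3 surface with rational points. We deduce it from
weak approximation on a Calabi--Yau threefold, a question raised by
Valloni.
\end{abstract}

\maketitle

\section{Introduction}

Skorobogatov \cite{Skorobogatov} conjectured that
$\overline{X(K)}=X(\A_K)^{\Br(X)}$ for every K3 surface $X$ over a
number field $K$, and one can ask for this equality over any global
field. We know of no K3 surface with a rational point, over a global
field of any characteristic, for which a proof appears in the
literature.

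Supersingular surfaces are a delicate case. Their Brauer groups can be
infinite modulo constants \cite{LS}, and their Brauer--Manin sets are
then constrained by differential equations \cite{V1}. Valloni \cite{V2}
recently showed that the equality fails for the constant surface of
Artin invariant one in characteristic two. There the differential
equation has two branches, and a rational point must follow the same
branch at every place. In characteristic three he was led instead to a
Calabi--Yau threefold, and he left its approximation properties open.

In this article, we show that the conjecture holds for the
corresponding surface in characteristic three. Let $k$ be a finite
field containing $\Ff_9$, and consider the Fermat quartic
\begin{equation}\label{surface}
 X=\{x_0^4+x_1^4+x_2^4+x_3^4=0\}\subset\Pp^3,
\end{equation}
which is supersingular of Artin invariant one. Let $K=k(B)$ be a
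global field with constant field $k$. For each place $v$ of $K$, put
\[
 D_v=\{x\in X(K_v): x\text{ lies on a line of }\Pp^3
       \text{ defined over }K_v^3\},
\]
where $K_v^3$ is the subfield of cubes, and let $D=\prod_vD_v$.

\begin{thm}\label{main}
If $K=k(t)$, then
\[
 \overline{X(K)}=X(\A_K)^{\Br(X_K)}=D.
\]
\end{thm}

The set $D$ is the image of the adelic points of a threefold. Writing
$\Gr$ for the Grassmannian of lines in $\Pp^3$, we define
\begin{equation}\label{threefold}
 Y=\Bigl\{(x,m)\in\Pp^3\times\Gr:\ x\in m,\quad
    \sum_{i=0}^3x_iy_i^3=0\ \text{ for all }y\in m\Bigr\}.
\end{equation}
This is a smooth projective Calabi--Yau threefold, and the first
projection $\pi\colon Y\to X$ satisfies $\pi(Y(K_v))=D_v$. By
Lemma~\ref{form}, this is the property required of the threefold in the
final comments of \cite{V2}, which is related there to Schr\"oer's
example \cite{Schroer}. That construction is only sketched, and we take
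\eqref{threefold} as the definition.

\begin{thm}\label{WA}
Let $K$ be a global field containing $\Ff_9$. Let $S$ be a finite set
of places, at most $256$ of which have residue field $\Ff_{81}$. Then
$Y(K)$ is dense in $\prod_{v\in S}Y(K_v)$. In particular, $Y$ satisfies
weak approximation over $k(t)$, and over every $k(B)$ with $\#k>81$.
\end{thm}

\begin{rmk}
Taking $k$ large, we see that any finite collection of jets on $Y$ over
$\overline\Ff_3$, singular or not, is interpolated by a morphism
$\Pp^1\to Y$. Such statements are usually proved by deforming free
rational curves. There are none on $Y$, since its canonical bundle is
trivial.
\end{rmk}

The proof uses a group $\Gamma$ of birational transformations of $Y$.
It is generated by automorphisms of $X$ and by the polarity
$m\mapsto m^\perp$. The polarity flops $112$ curves and does not come
from $X$. A flop stretches small discs in $Y(K_v)$, and by alternating
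flops with automorphisms we stretch a disc until it meets a fixed
rational surface. This gives density at one place, away from finitely
many residue discs (Proposition~\ref{one place}).

To treat several places, we multiply by an integer $n$ in the fibres of
an elliptic fibration. If $n$ is close to $1$ in $\widehat\Z$, this
barely moves a given point. Near a multiplicative fibre, however, the
component groups are large, and the same $n$ can move points far. We
can thus act at one place while keeping the others almost fixed
(Lemmas~\ref{recurrence} and~\ref{Tate}). The remaining residue discs
are reached by non-invertible self-maps of $X$.

\subsection{Some earlier work}

Over $\Q$, density in $X(\Q_p)$ was proved for particular K3 surfaces
and primes by Swinnerton-Dyer \cite{SD} and Pannekoek
\cite{Pannekoek}. Konstantinou, Navone and Spencer \cite{KNS} obtain it
for almost all $p$ on many Kummer surfaces, and simultaneously for an
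infinite set of primes on others. They point out that their lifting
argument is unavailable over function fields
\cite[Remark~1.11]{KNS}. Over finite fields, Bogomolov and Tschinkel
\cite{BT2} construct rational curves through prescribed points of
Kummer surfaces, which is approximation to order zero.

Fibrewise multiplication was used to propagate rational points in
\cite{BT1}, and automorphism groups were used for approximation in
\cite{BGS}. Our description of $Y$ is a unitary analogue of Ekedahl's
description of the Hirokado threefold \cite{Ekedahl}.

\subsection{Notations}

Put $\kappa=\Ff_9$ and fix $\iota\in\kappa$ with $\iota^2=-1$. We
regard $X$, $Y$ and all maps between them as defined over $\kappa$. An
exponent $(3)$ on a vector, a matrix or a linear subspace means that
all coordinates are cubed. As in \cite{V2}, differentials are absolute,
$B_1$ is the sheaf of exact $1$-forms, and $C$ is the Cartier operator.

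For a place $v$ we write $K_v=\Ff_v((t))$, with valuation ring $\Oo_v$
and maximal ideal $\mm_v$. The \emph{centre} of a $K_v$-point of a
proper $\kappa$-variety is its reduction modulo $\mm_v$. A $K_v$-point
of an integral $\kappa$-variety is \emph{generic} if it lies in no
proper closed $\kappa$-subvariety. On a smooth variety the generic
points are dense, by Baire's theorem.

\section{A differential form and a threefold}

Put $\langle x,y\rangle=\sum x_iy_i$. Then $X$ is given by
$\langle x,x^{(3)}\rangle=0$, its tangent plane at $x$ is
$(x^{(3)})^\perp$, and $Y$ is given by $x\in m$ and
$\langle x,m^{(3)}\rangle=0$.

\begin{lemma}\label{form}
The space $H^0(X,\Omega^1_X/B_1)$ is spanned by a class $\omega$
represented on $x_3\neq0$ by $x_0(x_1dx_2-x_2dx_1)/x_3^3$. If
$L\supset\kappa$ is a field with $[L:L^3]=3$ and $x\in X(L)$, then
$\omega_{|x}=0$ if and only if $x$ lies on a line defined over $L^3$.
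\end{lemma}

\begin{proof}
For an even permutation $(h,i,j,l)$ of $(0,1,2,3)$, consider the form
$\lambda_l=x_h(x_idx_j-x_jdx_i)/x_l^3$, which is regular on $x_l\neq0$.
Permuting $h,i,j$ cyclically changes it by
$\pm d(x_hx_ix_j/x_l^3)$. Write $x=(1,a,b,c)$, so that
$a^3da+b^3db+c^3dc=0$. Modulo exact forms,
\[
 \lambda_3\equiv-\frac{a\,db}{c^3},\qquad
 \lambda_2\equiv\frac{a\,dc}{b^3},\qquad
 \lambda_2-\lambda_3\equiv-\Bigl(\frac a{bc}\Bigr)^3a\,da\equiv0.
\]
By symmetry all the $\lambda_l$ agree generically. They glue to a class
$\omega$, because $\Omega^1_X/B_1$ is locally free over $\Oo_X^3$. The
kernel of $d\colon\Omega^1_X/B_1\to\Omega^2_X$ is isomorphic to
$\Omega^1_X$ by Cartier, so it has no global sections. As
$d\omega\neq0$ and $h^0(\Omega^2_X)=1$, the class $\omega$ spans.

For the second assertion we may assume $x_3=1$. Choose $t\in L\setminus
L^3$ and differentiate with respect to $t$. A form $g\,dt$ is exact if
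and only if $g''=0$. Since third derivatives vanish, the second
derivative of $x_0(x_1x_2'-x_2x_1')$ is the Wronskian of
$x_0,x_1,x_2$. It vanishes if and only if these elements span an
$L^3$-subspace of dimension at most two. This subspace contains
$x_3=-\sum_{i\le2}x_i^3\cdot x_i$, and the assertion follows.
\end{proof}

Let $\Pp(T_X)$ be the variety of pairs $(x,l)$ with $l$ a line tangent
to $X$ at $x$. Define
\[
 \tau\colon Y\longrightarrow\Pp(T_X),\qquad
 \tau(x,m)=\bigl(x,(m^{(3)})^\perp\bigr).
\]
This map is bijective on geometric points, hence finite. By
compactness, it embeds $Y(K_v)$ as a closed subspace of
$\Pp(T_X)(K_v)$.

\begin{lemma}\label{cover}
The variety $Y$ is a smooth projective threefold with trivial canonical
bundle. If $L\supset\kappa$ and $[L:L^3]=3$, then
$\pi(Y(L))=\{x\in X(L):\omega_{|x}=0\}$.
\end{lemma}

\begin{proof}
In the five-dimensional variety of flags $x\in m$, the subvariety $Y$
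is the zero locus of a section of a bundle of rank two. The
differential of this section is
$dx\mapsto\langle dx,\cdot\rangle|_{m^{(3)}}$, which is surjective. Let
$H$ and $H'$ be the hyperplane classes of $\Pp^3$ and $\Gr$. The bundle
has determinant $2H+3H'$, which is the anticanonical class of the flag
variety. This proves the first assertion.

If $(x,m)\in Y(L)$, then $x$ lies on $(m^{(3)})^\perp$, which is
defined over $L^3$. Conversely, let $x\in X(L)$ lie on a line defined
over $L^3$. If $x=u^{(3)}$ with $u\in\Pp^3(L)$, take any $L$-line $m$
with $x\in m\subset u^\perp$. Otherwise $x=u^{(3)}+sw^{(3)}$ with
$s\notin L^3$ and $u,w$ independent. The equation of $X$ reads
$\langle u,x\rangle^3+s\langle w,x\rangle^3=0$, so both terms vanish.
We take $m=u^\perp\cap w^\perp$.
\end{proof}

\begin{lemma}\label{lifting}
Let $U\subset X$ be open and let $g\colon U\to X$ be \'etale. The map
induced by $dg$ on $\Pp(T_X)$ lifts to a morphism $\pi^{-1}(U)\to Y$,
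which identifies $\pi^{-1}(U)$ with $U\times_{g,X}Y$.
\end{lemma}

\begin{proof}
Write $x=(1,a,b,c)$, and let $\sigma=db/da$ be the slope, a rational
function on $\Pp(T_X)$. Let $\partial$ be the derivation of
$\kappa(X)(\sigma)$ with $\partial a=1$, $\partial b=\sigma$ and
$\partial\sigma=0$. Then $\partial^3=0$, and the definition of $\tau$
gives
\[
 \kappa(Y)^3=\kappa(X)^3(\sigma,\,b-\sigma a)=\ker\partial.
\]
The map $\lambda\mapsto\partial^2(\lambda(\partial))$ on rational
$1$-forms of $X$ kills exact forms and is linear over cubes. It kills
$\omega$, since $\partial^2(a\sigma)=0$.

The map $g$ extends outside finitely many points of $X$. Hence
$g^*\omega$ extends to a global section of $\Omega^1_X/B_1$, and is a
multiple of $\omega$. Denoting pullback by a tilde, we get
\[
 0=\partial^2(\tilde a\,\partial\tilde b)
  =\partial^2\tilde a\,\partial\tilde b
   -\partial\tilde a\,\partial^2\tilde b
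  =-(\partial\tilde a)^2\,\partial\tilde\sigma .
\]
Thus $\partial$ kills $\tilde\sigma$ and
$\tilde b-\tilde\sigma\tilde a$, and the function field of
$U\times_{g,X}Y$ is contained in $\kappa(Y)$. The varieties
$U\times_{g,X}Y$ and $\pi^{-1}(U)$ are normal, and finite of the same
degree over $\Pp(T_U)$. They therefore coincide.
\end{proof}

We denote the lift by $g$ as well.

\section{Lines, automorphisms and a flop}

All nondegenerate Hermitian forms on $\kappa^4$ are equivalent. We may
therefore define $X$, $Y$ and $\tau$ by the same formulas as above,
using from now on the bilinear form
\[
 \langle x,y\rangle=x_0y_2+x_2y_0+x_1y_3+x_3y_1 .
\]
The equation of $X$ becomes
$x_0x_2(x_0^2+x_2^2)+x_1x_3(x_1^2+x_3^2)=0$. The functions $a=x_1/x_0$
and $c=x_3/x_0$ are \'etale coordinates on $x_0\neq0$, and
$da\wedge dc$ is a global $2$-form. Let $R$ be the line $x_2=x_3=0$.

We recall some classical facts; see \cite[\S\S3.1--3.2]{PT} and
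\cite[\S3]{KK}. The surface $X$ has $280$ points over $\kappa$ and
contains $112$ lines, all defined over $\kappa$. A $\kappa$-point off
one of these lines is joined by a line of $X$ to exactly one of its
points. The lines correspond to the points of the quadric
$\sum_{i=1}^6p_i^2=0$ in $\Pp^5(\Ff_3)$, and two lines meet exactly when
the corresponding points are orthogonal.

Let $G$ be the projective unitary group. By Witt's theorem, it is
transitive on ordered pairs of meeting lines of $X$. It has two orbits
on ordered pairs of distinct $\kappa$-points, according to whether they
are joined by a line of $X$. The stabilizer of $R$ induces
$\mathrm{PGL}_2(\kappa)$ on $R$, and contains maps
\begin{equation}\label{affine maps}
 (a,c)\longmapsto(\alpha a+e,\ \alpha^{-3}c),\qquad
 \alpha\in\kappa^\times,\ e\in\kappa.
\end{equation}

For a line $R'\subset X$, put $\Phi_{R'}=\{(x,R'):x\in R'\}\subset Y$,
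and write $\Phi=\Phi_R$. The map $\tau$ takes $\Phi_{R'}$ to the curve
of tangent directions of $R'$. The fibre of $Y\to\Gr$ over $m$ is the
projectivized left kernel of the pairing between $m$ and $m^{(3)}$.
This map therefore contracts the $112$ disjoint curves $\Phi_{R'}$, and
is elsewhere an isomorphism onto its image. The image is the quartic
section of $\Gr$ on which the pairing degenerates, and it is stable
under $m\mapsto m^\perp$. We obtain a birational involution $\rho$ of
$Y$, biregular off the curves $\Phi_{R'}$, with
\[
 \rho(x,m)=(m^\perp\cap m^{(3)},\ m^\perp).
\]

A line $m$ near $R$ is spanned by the rows of a matrix
$(I\mid A)$, where $A=(A_{ij})_{0\le i,j\le1}$. The pairing has matrix
$M=A+{}^tA^{(3)}$, and the entries of $M$ are \'etale coordinates on
$\Gr$. In particular, $Y$ is a small resolution of a nodal complete
intersection of type $(2,4)$ in $\Pp^5$. Near $\Phi\cap\{a\neq\infty\}$
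it has \'etale coordinates $(a,u_1,u_2)$, defined by
\[
 M=\begin{pmatrix}-a\\1\end{pmatrix}
   \begin{pmatrix}-u_2&u_1\end{pmatrix},
\]
and $\Phi$ is given by $u_1=u_2=0$. The polarity replaces $A$ by
$-{}^tA$ and $M$ by $-{}^tM$. Hence $\rho$ is the standard flop
\begin{equation}\label{flop}
 \rho(a,u_1,u_2)=(u_2/u_1,\ -u_1,\ -au_1).
\end{equation}
We have $du_1=dA_{11}$ and $du_2=-dA_{10}$. On $x_0=1$, the tangent
line $(m^{(3)})^\perp$ has equations
\begin{equation}\label{tangent line}
 x_2=-A_{00}^3-A_{01}^3\,a,\qquad c=-A_{10}^3-A_{11}^3\,a .
\end{equation}

Further automorphisms come from a Kummer structure. Let $E$ be the
elliptic curve $y^2=x^3-x$. Its Frobenius over $\kappa$ is $-3$, so
$E(\kappa)=E[4]$ and all its endomorphisms are defined over $\kappa$.
The ring $\End(E)$ surjects onto $\End(\Lie E)=\kappa$, and onto
$\End(E[n])$ when $3\nmid n$. The relation between the lines of $X$
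and $E\times E$ is due to Katsura and Kond\=o \cite{KK}. We give a
short proof of the part we need.

\begin{lemma}\label{Kummer}
There is an isomorphism $\Km(E\times E)\simeq X$ over $\kappa$ under
which the sixteen exceptional curves are lines, the image of
$E\times0$ is $R$, and $a=x$ on $R$.
\end{lemma}

\begin{proof}
Consider the sixteen lines $(1,\epsilon_2,\dots,\epsilon_6)$, with
$\epsilon_i=\pm1$ and $\prod\epsilon_i=1$, and the four lines
$(1,\epsilon_2,\epsilon_3,0,0,0)$. They form four disjoint
configurations of type $I_0^*$. These are fibres of a genus one
fibration, and the line $(1,0,0,1,1,0)$ is a section. The fibration is
elliptic, because $I_0^*$ does not occur in a quasi-elliptic fibration
in characteristic three. Its discriminant has degree $24$, so there is
no other singular fibre.

A quadratic twist of the fibration thus has good reduction everywhere,
and is constant. Hence $X\simeq\Km(E_1\times E_2)$ over $\kappa$, where
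the sixteen lines are the exceptional curves and the section is the
image of $E_1\times0$. If $a_i$ is the trace of Frobenius on $E_i$,
counting points gives $280=244+a_1a_2$. So $a_1=a_2=\pm6$, and after a
simultaneous twist $E_1\simeq E_2\simeq E$. We conclude by composing
with an element of $G$.
\end{proof}

For $\beta\in\End(E)$, the maps
\[
 \mathsf e_\beta(P,Q)=(P+\beta Q,Q),\qquad
 \mathsf e'_\beta(P,Q)=(P,Q+\beta P)
\]
induce automorphisms of $X$. They preserve the exceptional line over
the origin. Let $\Gamma_0$ be the group generated by these maps and
$G$. It acts on $Y$ by Lemma~\ref{lifting}, and we put
$\Gamma=\langle\Gamma_0,\rho\rangle$. Every element of $\Gamma$ is an
isomorphism in codimension one.

The exceptional curves meet $R$ at the points $a\in\Pp^1(\Ff_3)$. Let
$\vartheta$ be a local parameter at the origin of the second factor
$E$. Comparing $da\wedge dc$ with $dx\wedge d\vartheta/y$ along the rest
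of $R$ gives
\begin{equation}\label{normal coordinate}
 \vartheta\equiv\mathrm{const}\cdot yc\pmod{c^2}.
\end{equation}

Call a point of $Y(\overline\kappa)$ \emph{special} if its image in $X$
is $\kappa$-rational but the point itself is not. The group $\Gamma_0$
preserves the special points, and no curve $\Phi_{R'}$ contains one.

\begin{lemma}\label{orbits}
If $p\in Y(\overline\kappa)$ is not special, some element of $\Gamma$
is a local isomorphism at $p$ and sends $p$ into $\Phi$.
\end{lemma}

\begin{proof}
We first show that $\Gamma_0$ moves every $x\in X(\overline\kappa)$
into $R$. This is clear if $x$ lies on a line. Otherwise $x$ is the
image of a pair $(P,Q)$ of torsion points of order prime to $3$.
Working prime by prime, choose $\beta\in\Z$ such that the order of $Q$
divides that of $P+\beta Q$. Then $Q=\beta'(P+\beta Q)$ for some
$\beta'\in\End(E)$, and $\mathsf e'_{-\beta'}\mathsf e_\beta$ sends $x$
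into $R$.

Next we show that the stabilizer of $x$ in $\Gamma_0$ is transitive on
the tangent directions at $x$ defined over $\kappa(x)$. We may assume
that $x$ is the image of $(P,0)$ and has coordinate
$a=z\notin\Pp^1(\Ff_3)$. Identify $T_xX$ with $\Lie(E\times E)$, and
let $H\subset\mathrm{SL}_2(\overline\kappa)$ be the finite group of
matrices of determinant one induced by the stabilizer. If $n$ is the
order of $P$, the maps $\mathsf e_\beta$ and $\mathsf e'_{n\beta}$ show
that $H\supset\mathrm{SL}_2(\kappa)$. By Dickson's classification
\cite[Theorem~2.47]{DDT}, the projective image of $H$ is then conjugate
to $\mathrm{PSL}_2(F)$ or $\mathrm{PGL}_2(F)$ for a finite field $F$.
The set of $\lambda$ with
$\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)\in H$
is therefore a one-dimensional $F$-vector space. It contains $\kappa$,
so it equals $F$.

By \eqref{normal coordinate}, the differential of $\mathsf e_1$ along
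$R$ is
\[
 \mathrm{id}+\mathrm{const}\cdot(a^3-a)\,dc\otimes\partial_a .
\]
Conjugating by the maps $a\mapsto a+\iota$ and $a\mapsto\iota a$ of
\eqref{affine maps} replaces $a^3-a$ by $a^3-a+\iota$ and by $a^3+a$,
up to factors in $\kappa^\times$. Thus $F$ contains $1/(z^3-z)$ and
$(z^3+z)/(z^3-z)$, hence $z$. It follows that
$H\supset\mathrm{SL}_2(\kappa(x))$, which gives the transitivity. This
proves the lemma when $\kappa(p)=\kappa(\pi(p))$.

Finally, let $p=(x,m)$ with $\kappa(p)\neq\kappa(x)$. We may assume
$x\in R$. Then $m\neq R$, and $x\notin X(\kappa)$ because $p$ is not
special. Two lines of $X$ can meet only at a $\kappa$-point, so
$m\not\subset X$ and $\rho$ is a local isomorphism at $p$. Write
$\pi(\rho(p))=m^\perp\cap m^{(3)}=x'^{(3)}$ with $x'\in m$. If $x'=x$,
then $m$ would be orthogonal to $x^{(3)}$ and $x^{(1/3)}$. These are
distinct points of $R=R^\perp$, so this would force $m=R$. Hence $m$ is
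spanned by $x$ and $x'$, and $x'\notin R$. The point $x$ is then the
only point of $R$ orthogonal to $x'^{(3)}$. Consequently
$\kappa(p)=\kappa(x')$, and the previous case applies to $\rho(p)$.
\end{proof}

\begin{lemma}\label{span}
Let $p\in\Phi(\overline\kappa)$. As $\gamma$ runs through the
stabilizer of $p$ in $\Gamma_0$, the lines $d\gamma(T_p\Phi)$ span
$T_pY$.
\end{lemma}

\begin{proof}
Again we may assume that $\pi(p)$ is the image of a point $(P,0)$ of
order $n$, with coordinate $z\notin\Pp^1(\Ff_3)$. Let $\beta$ be $n$
times the Frobenius of $E$ over $\Ff_3$, and put
$\gamma=\mathsf e'_\beta$. Then $\gamma$ fixes $p$. Along $\gamma R$,
the function $\vartheta$ is the cube of a local parameter. By
\eqref{normal coordinate} and the identity $1/y=(x^3-x)/y^3$, the curve
$\gamma R$ has equation
\[
 c=\mathrm{const}\cdot(a-z)^3(z^3-a)+O\bigl((a-z)^6\bigr),
\]
with a nonzero constant. On the other hand, let $(1,k_1,k_2)$ be the
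tangent vector of $\gamma\Phi$ in the coordinates $(a,u_1,u_2)$. Then
\eqref{tangent line} gives
\[
 c=(a-z)^3(k_2^3-k_1^3a)+O\bigl((a-z)^6\bigr).
\]
So $k_1\neq0$ and $(k_2/k_1)^3=z^3$.

Now choose $e\in\kappa\setminus\Ff_3$ with $z+e\notin\Ff_3$. Perform
the same construction at $z+e$, and conjugate by $a\mapsto a+e$. We
obtain a second tangent vector, with $k_1\ne0$ and
$(k_2/k_1)^3=z^3+e^3-e\neq z^3$. Together with $(1,0,0)$, the two
vectors span $T_pY$.
\end{proof}

The next lemma is needed only at places with residue field $\Ff_{81}$.

\begin{lemma}\label{alternating}
The group $\Gamma_0$ induces every even permutation of $X(\kappa)$.
\end{lemma}

\begin{proof}
The map $\mathsf e'_4$ fixes the six $\kappa$-points of $R$ outside the
exceptional curves. It sends the point of $R$ over the origin to a
point off $R$, which is joined by a line of $X$ to at most one of these
six. So $\Gamma_0$ merges the two $G$-orbits on pairs of distinct
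points, and is doubly transitive. The only doubly transitive groups of
degree $280$ are the alternating and symmetric groups
\cite[\S7.7]{DM}.
\end{proof}

\section{Approximation at one place}

Fix a place $v$, and let $W_v\subset Y(K_v)$ be the open and closed set
of points whose centre is not special. For a line $R'\subset X$, let
$Z_v(R')$ be the set of generic $K_v$-points of the reduced surface
$\pi^{-1}(R')$ whose centre lies on $\Phi_{R'}$. Put $Z_v=Z_v(R)$. Every
element of $\Gamma$ is a local isomorphism at these points. If an
automorphism $\gamma$ of $X$ takes $R'$ to a line, then
$\gamma Z_v(R')=Z_v(\gamma R')$.

At a point of $Z_v$ we have $(1,a)A=0$ and $(1,a)\,{}^tA^{(3)}=0$, and
the entries of $A$ lie in $\mm_v$. Therefore
\begin{equation}\label{first surface}
 a=w^3,\qquad
 A=u\begin{pmatrix}-w^3\\1\end{pmatrix}\begin{pmatrix}-w&1\end{pmatrix},
\end{equation}
with $w,u\in K_v^\times$. Since $u$ and $uw^4$ lie in $\mm_v$, so does
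$uw^2$. Applying $\rho$, we see that the closure of $\rho Z_v$ contains
all the points
\begin{equation}\label{second surface}
 a=\frac{w+u^2w^9}{1+u^2},\qquad
 A=u\begin{pmatrix}-w\\1\end{pmatrix}\begin{pmatrix}-w^3&1\end{pmatrix},
 \qquad w\in\Oo_v,\ u\in\mm_v .
\end{equation}
For these points $u_1=u+u^3$ and $u_2=w^3u_1$, and the map
$(w,u)\mapsto(a,u_1)$ is \'etale along $u=0$. In each residue disc with
centre on $\Phi\cap\{a\neq\infty\}$, they thus form the zero set of a
power series over $\Ff_v$ with nonzero linear term.

\begin{prop}\label{one place}
The closure of $\bigcup_{\gamma\in\Gamma}\gamma Z_v$ contains $W_v$.
\end{prop}

\begin{proof}
Let $\Uu$ be the complement of this closure. It is open, and if
$\gamma\in\Gamma$ is a local isomorphism at $y\in\Uu$, then
$\gamma y\in\Uu$. Suppose that $\Uu$ meets $W_v$. By
Lemma~\ref{orbits}, it then contains nonconstant points with centre on
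$\Phi$.

In \'etale coordinates centred at its centre $p$, such a point is
$y=t^\mu\nu+O(t^{\mu+1})$, with $\mu\ge1$ and $0\neq\nu\in T_pY$. We
call $\mu$ the multiplicity of $y$ and $\nu$ its leading vector. From
now on, $\mu$ denotes the least multiplicity of a point of $\Uu$ with
centre on $\Phi$. A \emph{disc} through $y$, of level $n\ge1$ and
direction $0\neq\xi\in T_pY$, is a map
\[
 \delta\colon\Oo_v\longrightarrow Y(K_v),\qquad
 \delta(s)=y+t^ns\bigl(\xi+t\,h(s)\bigr),
\]
where $h$ is a triple of restricted power series over $\Oo_v$. These
notions do not depend on the coordinates. Call the disc
\emph{admissible} if its image lies in $\Uu$, the point $y$ has centre
on $\Phi$ and multiplicity $\mu$, and $\xi$ is not proportional to
$\nu$. Since $\Uu$ is open, there are admissible discs of every large
level.

We claim that an admissible disc of level $n>\mu$ yields an admissible
disc of level $n-\mu$ whose direction is tangent to $\Phi$. By
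Lemma~\ref{span}, after applying an element of $\Gamma_0$ fixing $p$,
we may assume that the plane spanned by $\nu$ and $\xi$ does not
contain $T_p\Phi$. The $(u_1,u_2)$-components of these vectors then
satisfy $\nu_1\xi_2-\nu_2\xi_1\neq0$. The flop has the same form in all
charts, so we may suppose that $a(p)\neq\infty$ and $\nu_1\neq0$.

Along $\delta$, the function $u_1$ has constant valuation $\mu$. Hence
$\rho$ is a local isomorphism at every point of the disc, and
$\rho\circ\delta$ has image in $\Uu$. The last two coordinates in
\eqref{flop} vary by multiples of $t^n$, whereas the first varies by
\[
 t^{n-\mu}s\left(\frac{\nu_1\xi_2-\nu_2\xi_1}{\nu_1^2}+O(t)\right).
\]
So $\rho\circ\delta$ is a disc of level $n-\mu$ with direction tangent
to $\Phi$. The point $\rho y$ has centre on $\Phi$, and its
$u_1$-coordinate has valuation $\mu$. By minimality, its multiplicity
is $\mu$, and its leading vector is not tangent to $\Phi$. This proves
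the claim.

Iterating, we reach an admissible disc of level $n\le\mu$ with
direction tangent to $\Phi$. Using $G$, we arrange that
$a(p)\neq\infty$. Let $g$ be the equation of the surface
\eqref{second surface} in the residue disc of $p$. By Lemma~\ref{span},
we may apply an element of $\Gamma_0$ fixing $p$ so that
$dg(\xi)\neq0$. Then
\[
 g(\delta(s))=g(y)+t^ns\bigl(dg(\xi)+O(t)\bigr),\qquad
 g(y)\in t^\mu\Oo_v\subset t^n\Oo_v .
\]
By Hensel's lemma this function has a zero in $\Oo_v$. So $\Uu$ meets
the closure of $\rho Z_v$, a contradiction.
\end{proof}

\section{Separating the places}

Consider the elliptic fibration $X\to\Pp^1$ given by
\begin{equation}\label{fibration}
 s=\frac{x_1x_3}{x_0^2+x_2^2}=-\frac{x_0x_2}{x_1^2+x_3^2};
\end{equation}
see \cite{Shimada} for a detailed study. Its singular fibres are six
quadrangles of lines, lying over $s=0,\infty,\pm1,\pm\iota$. The fibre
$s=0$ consists of $R$ and
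\[
 R_2=\{x_1=x_2=0\},\quad R_3=\{x_0=x_1=0\},\quad R_4=\{x_0=x_3=0\}.
\]
The line $x_3=-x_2$, $x_1=x_0+\iota x_2$ is a section meeting $R$ at
$a=1$, and we take it as the origin. Interchanging $x_1$ and $x_3$
gives a section meeting $R_2$. Let $\theta$ be translation by this
second section, so that $\theta Z_v=Z_v(R_2)$.

For $3\nmid n$, fibrewise multiplication $[n]$ is regular and \'etale
away from the $24$ vertices of the quadrangles. It lifts to $Y$ by
Lemma~\ref{lifting}.

\begin{lemma}\label{recurrence}
Let $y\in Y(K_v)$, and suppose that $\pi(y)$ lies on a smooth fibre.
Then $[n]y\to y$ as $n\to1$ in $\widehat\Z$.
\end{lemma}

\begin{proof}
Represent $\tau(y)$ by a tangent vector $\xi\in X(K_v[\varepsilon])$,
where $\varepsilon^2=0$. The tangent vectors with the same image in
$\Pp^1(K_v[\varepsilon])$ form a commutative $K_v$-analytic group, on
which $[n]$ acts as multiplication by $n$. This group is an extension
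of a compact group by the additive group $K_v$. Let $V$ be an open
subgroup, and let $N$ be the index of its image in the compact
quotient. Then $N\xi\in V+K_v$, so $3N\xi\in V$. The open subgroups
form a basis of neighbourhoods of zero, hence $n\xi\to\xi$.
\end{proof}

\begin{lemma}\label{Tate}
Let $N$ be a positive multiple of $3$. Every point of
$Z_v\cup Z_v(R_2)$ is a limit of points $[n]y$, where $n\equiv1\pmod N$,
the point $y$ lies in the closure of $\rho Z_v$, and $\pi(y)$ lies on a
smooth fibre.
\end{lemma}

\begin{proof}
Over $\kappa[[s]]$, the fibration is a Tate curve with parameter
$q\in s^4\kappa[[s]]^\times$; see \cite[Chapter~VII]{DR}. For
$0\neq s\in\mm_v$, the group of $K_v$-points of the fibre is
$K_v^\times/q^\Z$, with multiplicative coordinate $z$. Consider the
formal neighbourhood of the complement of $R_3$ in the fibre $s=0$.
After inverting $z$ if necessary, it is a meromorphic function on this
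neighbourhood with divisor $R_2-R_4$, and it equals $1$ on the zero
section. The function $a$ has the same divisor there. The unit $z/a$ is
constant on $R$ and on the two affine lines attached to it, so
\[
 z=a(1+sg)
\]
for a regular function $g$. The restriction of $g$ to $R$ is a constant
$g_0\in\kappa$. The section defining $\theta$ has coordinate
$\zeta\in s\kappa[[s]]^\times$.

Write the given point as $\theta^\epsilon y_0$, with
$\epsilon\in\{0,1\}$ and $y_0\in Z_v$. Let $(w_0,u_0)$ be the
parameters of $y_0$ in \eqref{first surface}. By \eqref{tangent line},
the direction $\tau(y_0)$ satisfies $dc=-u_0^3\,da$ and $ds=a\,dc$. The
functions $s$, $z$ and $\dlog z/ds$ are analytic coordinates on
$\Pp(T_X)(K_v)$ near $\tau(y_0)$, where they take the values
\begin{equation}\label{target}
 s=0,\qquad z=w_0^3,\qquad
 \frac{\dlog z}{ds}=g_0-\frac1{(u_0w_0^2)^3}.
\end{equation}

We shall use integers $h=4j+\epsilon$ with $h\equiv-1\pmod3$. For such
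integers,
\[
 q^j\zeta^\epsilon=e_js^h(1+O(s)),\qquad
 \dlog(q^j\zeta^\epsilon)=-\dlog s+(g_1+O(s))\,ds,
\]
where $e_j\in\kappa^\times$, and where $g_1\in\kappa$ does not depend
on $j$. Define $\xi\in K_v$ by $\xi^3=g_1-(u_0w_0^2)^{-3}$. Since
$u_0w_0^2\in\mm_v$, we have $\ord\xi<0$.

For small $w\neq0$, let $y_w$ be the point \eqref{second surface} with
$u=w^2/\xi$. By \eqref{tangent line}, the tangent line $\tau(y_w)$ is
$c=-u^3(a-w^9)$, $x_2=-w^3c$. Since $s=ac/(1+x_2^2)$, we find, as
$w\to0$,
\[
 z=w(1+o(1)),\qquad s=-\xi^{-3}w^8(1+o(1)).
\]
Along the tangent line, $\dlog c=da/(a-w^9)$, and the factor $1+x_2^2$
contributes only $o(w^8)\dlog a$ to $\dlog s$. Therefore
$\dlog s=(2+w^8+o(w^8))\dlog a$. In characteristic three this gives
\[
 \frac{\dlog(as)}{ds}=-\frac{w^8}s(1+o(1))\longrightarrow\xi^3 .
\]
Near the vertex $a=c=0$, the function $g$ is a power series in $a,c$.
The ratios $\dlog a/\dlog s$ and $\dlog c/\dlog s$ are bounded, so
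$g\to g_0$ and $s\,dg/ds\to0$. It follows that
$\dlog(zs)/ds\to\xi^3+g_0$.

Suppose now that $n\equiv1\pmod3$. The point
$\theta^{-\epsilon}[n]y_w$ has the same value of $s$ as $y_w$, and has
Tate coordinate $z'=z^nq^{-j}\zeta^{-\epsilon}$. Thus
\begin{equation}\label{limit}
 z'=\pm e_j^{-1}w^{n-8h}\xi^{3h}(1+o(1)),\qquad
 \frac{\dlog z'}{ds}=\xi^3+g_0-g_1+o(1).
\end{equation}
The errors are uniform in $n$ and $j$, since the absolute value is
ultrametric. The second limit agrees with \eqref{target}. It remains to
choose $n$, $j$ and $w$ so that $z'\to w_0^3$.

Choose a prime $r$ with $3r\equiv1-8\epsilon\pmod{32}$ that does not
divide $N\cdot\#\Ff_v^\times\cdot\ord\xi$. Let $j\to+\infty$ subject to
\[
 j\equiv\frac{1-8\epsilon-3r}{32}\pmod N,\qquad
 h\ord\xi\equiv\ord w_0\pmod r,
\]
and put $n=8h+3r$. The first congruence gives $n\equiv1\pmod N$, hence
also $h\equiv-1\pmod3$. Every unit of $\Oo_v$ is an $r$th power, so the
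second congruence allows us to solve
\[
 (w^r\xi^h)^3=\pm e_jw_0^3
\]
for $w\in K_v^\times$, with the sign of \eqref{limit}. As
$\ord\xi<0$, we have $w\to0$. Then \eqref{limit} shows that
$\theta^{-\epsilon}[n]y_w\to y_0$.
\end{proof}

\section{The adelic sets}

Let $K$ and $S$ be as in Theorem~\ref{WA}, and let $\Cc$ be the closure
of $Y(K)$ in $\prod_{v\in S}Y(K_v)$. If a rational self-map of $Y$ is
regular at every component of a point of $\Cc$, then the image of that
point lies in $\Cc$. Call a subset of $Y(K_v)$ \emph{large} if it is
the closure of a set of generic points of $Y$, and contains $Z_v(R')$
for some line $R'$. For example, $W_v$ is large.

\begin{lemma}\label{start}
There are large sets $\Xi_v$ with $\prod_{v\in S}\Xi_v\subset\Cc$.
\end{lemma}

\begin{proof}
Substituting $x_1=1$ and $x_2=w^3$ in the equation of $X$ gives the
smooth affine surface
\[
 V\colon\quad (x_3+wx_0)^3+(x_3+wx_0)+(w^9-w)x_0=0 .
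\]
It is rational and dominates $X$. The curve $w=x_3=0$ on $V$ maps
isomorphically onto $R\cap\{x_1\neq0\}$. The threefold
$V'=\Pp(T_X)\times_XV$ is smooth and rational, so it satisfies weak
approximation. It dominates $Y$ through the morphism
\[
 \Pp(T_X)\longrightarrow Y,\qquad (x,l)\longmapsto(x^{(3)},l^\perp).
\]
Let $\Xi_v$ be the closure of the image of $V'(K_v)$. By
\eqref{first surface}, a point $(x,m)\in Z_v$ has $x=x'^{(3)}$ for some
$x'\in R(K_v)$ with $x'_1\neq0$. It is the image of $(x',m^\perp)$,
which lifts to $V'(K_v)$. So $\Xi_v$ is large.
\end{proof}

\begin{prop}\label{independence}
Let $T\subset S$, and let $z=(z_v)_{v\in T}$ be a family of generic
points of $Y$. If $\{z\}\times\prod_{v\in S\setminus T}\Xi_v\subset\Cc$
for some large sets $\Xi_v$, then
$\{z\}\times\prod_{v\in S\setminus T}W_v\subset\Cc$.
\end{prop}

\begin{proof}
We replace the sets $\Xi_v$ by $W_v$ one at a time. Since $\Cc$ is
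closed and generic points are dense in each large set, it suffices to
treat the case $S\setminus T=\{v\}$.

For subsets $A,A'$ of $\bigcup_\gamma\gamma Z_v$, write
$A\rightsquigarrow A'$ if, for every family $z$ of generic points
indexed by $T$,
\[
 \{z\}\times A\subset\Cc\quad\Longrightarrow\quad
 \{z\}\times A'\subset\Cc .
\]
This relation is transitive. It is also $\Gamma$-invariant, because
$\Gamma$ permutes the generic points.

Suppose that $\{z\}\times\rho Z_v\subset\Cc$, and fix a neighbourhood
of $z$. By Lemma~\ref{recurrence}, there is a multiple $N$ of $3$ such
that $[n]z$ lies in this neighbourhood whenever $n\equiv1\pmod N$. With
$n$ and $y$ as in Lemma~\ref{Tate}, the points $([n]z,[n]y)$ belong to
$\Cc$. We conclude that
\[
 \rho Z_v\rightsquigarrow Z_v,\qquad
 \rho Z_v\rightsquigarrow Z_v(R_2).
\]
Applying $\rho$ to the first relation gives
$Z_v\rightsquigarrow\rho Z_v$, and hence
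$Z_v\rightsquigarrow Z_v(R_2)$. The group $G$ is transitive on ordered
pairs of meeting lines, and the union of the lines is connected. So
$Z_v(R')\rightsquigarrow Z_v(R'')$ for all lines $R',R''$.

Each of our generators $\gamma$ of $\Gamma_0$ takes some line $R'$ to a
line. Therefore
\[
 Z_v\rightsquigarrow Z_v(\gamma R')=\gamma Z_v(R')
 \rightsquigarrow\gamma Z_v .
\]
The set of $\gamma\in\Gamma$ with $Z_v\rightsquigarrow\gamma Z_v$ is
closed under products and contains a symmetric generating set. It is
thus all of $\Gamma$, and Proposition~\ref{one place} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{WA}]
We prove by induction on $\#T$ that
\begin{equation}\label{induction}
 \{z\}\times\prod_{v\in S\setminus T}W_v\subset\Cc
\end{equation}
for every $T\subset S$ and every family $z=(z_v)_{v\in T}$ of generic
points. The case $T=S$ gives the density statement. The case
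$T=\emptyset$ follows from Lemma~\ref{start} and
Proposition~\ref{independence}.

If some $z_v$ lies in $W_v$, we apply the induction hypothesis to
$T\setminus\{v\}$. We may therefore assume that every $z_v$ has a
special centre. Then $\Ff_v\neq\kappa$ for $v\in T$, and the centre
$x_v$ of $\pi(z_v)$ lies in $X(\kappa)$. We are free to replace $z$ by
$\gamma z$ with $\gamma\in\Gamma_0$. We claim that, after doing so,
there is a rational self-map $\varphi$ of $X$ with the following
properties.
\begin{enumerate}[label=(\roman*)]
\item It is \'etale near some line $R'$ and fixes $R'$ pointwise.
\item Each $x_v$ has a preimage $x'_v\in X(\Ff_v)$ at which $\varphi$
is \'etale, and $x'_{v_0}\notin X(\kappa)$ for some $v_0\in T$.
\end{enumerate}

Suppose first that $d=[\Ff_{v_0}:\kappa]\ge3$ for some $v_0\in T$. Then
$(-3)^d-1$ has a prime factor $\ell\ge5$, and
$E[\ell]\subset E(\Ff_{v_0})$. Let $\varphi$ be induced by
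multiplication by $\ell$ on $E\times E$. It is \'etale along the
exceptional lines and at the images of the points of order four, and it
fixes all these points. In particular, it fixes $X(\kappa)$ pointwise.
Using $G$, we arrange that $x_{v_0}$ is the image of a point $P$ of
order four. Let $x'_{v_0}$ be the image of $P+P'$, where $P'$ has order
$\ell$, and put $x'_v=x_v$ for $v\neq v_0$.

Otherwise every $v\in T$ has residue field $\Ff_{81}$, so
$\#T\le256=280-24$. By Lemma~\ref{alternating}, we can arrange that no
$x_v$ is a vertex of a singular fibre of \eqref{fibration}, and that
some $x_{v_0}$ lies on a singular fibre. Take $\varphi=[5]$, and let
$R'$ be the zero section. The smooth part of each singular fibre has
$32$ points over $\kappa$. The four smooth fibres over $\Pp^1(\kappa)$
contain $280-6\cdot36=64$ such points, hence $16$ each by Hasse's
bound. So $\varphi$ permutes the $\kappa$-points other than the
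vertices, and each $x_v$ has a preimage in $X(\kappa)$. At $v_0$, we
translate this preimage by an element of order five of
$\mathbb G_m(\Ff_{81})$. This proves the claim.

By (ii), Lemma~\ref{lifting} and Hensel's lemma, we have
$z=\varphi(z')$ for a family $z'$ of generic points with
$z'_{v_0}\in W_{v_0}$. By induction, \eqref{induction} holds for $z'$.
For $v\in S\setminus T$, let $\Xi_v\subset W_v$ be the large set of
points with centre on $\Phi_{R'}$. By (i), the map $\varphi$ takes
$\Xi_v$ bijectively onto itself. Applying $\varphi$ therefore gives
$\{z\}\times\prod\Xi_v\subset\Cc$, and Proposition~\ref{independence}
yields \eqref{induction} for $z$.

Finally, the number of places with residue field $\Ff_{81}$ is $36$ for
$\Ff_9(t)$ and $82$ for $\Ff_{81}(t)$. There are none if $\#k>81$. This
gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{form} and~\ref{cover} show that $D=\pi(Y(\A_K))$. Hence
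Theorem~\ref{WA} gives
\[
 D\subseteq\overline{X(K)}\subseteq X(\A_K)^{\Br(X_K)}.
\]
The remaining inclusion follows from Valloni's differential criterion,
as in \cite{V2}. For $f\in K$, the section $f^3\omega$ of
$\Omega^1/B_1$ on $X_K$ defines a class in $\Br(X_K)[3]$. By
\cite[Proposition~2.9 and Theorem~1.1]{V1}, if $(x_v)$ is orthogonal to
all these classes, then there is $\eta\in\Omega^1_K$ with
$\eta=C(\omega_{|x_v})$ for every $v$. Each $x_v$ extends to an
$\Oo_v$-point of $X$, so $\eta$ is regular at every place. For
$K=k(t)$ this forces $\eta=0$. Thus $\omega_{|x_v}=0$ for all $v$, and
$(x_v)\in D$ by Lemma~\ref{form}.
\end{proof}

\begin{rmk}
For a base curve $B$ of positive genus, the last proof divides the
Brauer--Manin set into finitely many pieces, indexed by
$\eta\in H^0(B,\Omega^1_{B/k})$. If $\#k>81$, Theorem~\ref{WA} shows
that the piece $\eta=0$ equals $D$ and lies in $\overline{X(K)}$. In
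characteristic two, this is the piece on which approximation fails
\cite[Theorem~1.1]{V2}. We prove nothing about the pieces with
$\eta\neq0$.
\end{rmk}

\section*{Final comments}

The hypothesis $\Ff_9\subset k$ ensures that $\Gamma$ is defined over
the ground field. The bound $256$ is used only to avoid the vertices of
\eqref{fibration}. We do not know whether either condition is
necessary.

There is a heuristic reason for the role of the characteristic. In
characteristic $p$, the exact local deformations of a smooth rational
curve are governed by $B_1$ on $\Pp^1$, which is $\Oo(-1)^{p-1}$ as a
bundle on the Frobenius twist. For $p=2$ this is the normal bundle of
an exceptional curve on a surface, in agreement with the rational
covers of \cite{V2}. For $p=3$ it is the normal bundle of a flopping
curve. For $p\ge5$ we know no substitute for the flop \eqref{flop}, and
our argument does not decide the analogue of Theorem~\ref{main}.

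\section*{Use of artificial intelligence}

This article was written by an AI system, starting from \cite{V2}. Its
proofs have not been refereed or checked by computer.

\end{document}
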